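\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathrm{E}_{\mathrm{o}}}
\newcommand{\Er}{\mathrm{E}_{\mathrm{r}}}
\newcommand{\Esp}{\mathrm{E}_{\mathrm{SP}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{An elementary proof of the refined random coding bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of Altu\u{g} and Wagner's refinement of the random coding bound is given. Their theorem states that, above the critical rate, the pre-factor is $O(N^{-1/2})$ in the singular case and $O(N^{-(1+\rho)/2})$ in the nonsingular case, where $N$ is the blocklength and $-\rho$ is the slope of the random coding exponent. The proof rests on the observation that Gallager's bound needs only a tail estimate for the likelihood, and that any gain in this estimate is raised to the power $1+\rho$. A gain of $N^{-1/2}$ follows from the Cauchy--Schwarz inequality. No limit theorem, typical set or counting of types is used, and the constants are explicit for every $N$.
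\end{abstract}

\section{Introduction}

At any fixed rate $R$ below the capacity of a discrete memoryless channel (DMC), the error probability of a random code decays exponentially with the blocklength $N$. The classical bounds of Fano~\cite{fano} and Gallager~\cite{gallager} have the form $O(1)\,e^{-N\Er(R)}$, and the exponent is optimal above the critical rate. The pre-factor is not. Elias~\cite{elias} and Dobrushin~\cite{dobrushin} improved it for certain symmetric channels, and Altu\u{g} and Wagner~\cite{aw} did so for all DMCs. For rates strictly between the critical rate and the mutual information of the input distribution, they obtained the following.
\begin{enumerate}
\item If the pair formed by the input distribution and the channel is \emph{singular}, as it is for the binary erasure channel, then a pre-factor of $O(N^{-1/2})$ is achievable.
\item Otherwise, a pre-factor of $O(N^{-(1+\rho)/2})$ is achievable, where $-\rho$ is the slope of the exponent at $R$.
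\end{enumerate}

This paper derives both statements from two elementary inequalities. The first (Lemma~\ref{lem:weak}) is a version of Gallager's bound in which a moment of the likelihood is replaced by a tail estimate. It is proved by comparing a sum with an integral. The second (Lemma~\ref{lem:markov}) improves Markov's inequality by a factor of order $k^{-1/2}$ for a product of $k$ i.i.d.\ factors. It is proved by one application of the Cauchy--Schwarz inequality.

The proof in~\cite{aw} perturbs Fano's auxiliary set, and relies on the Berry--Esseen theorem and a two-dimensional concentration inequality of Esseen. The simplest earlier proof known to us, and the closest to ours, is that of Scarlett, Martinez and Guill\'en i F\`abregas~\cite{smg}. In the nonsingular case, they first discard a set of atypical outputs, which is shown to be negligible by the method of types and an optimization over joint distributions. They then apply a consequence of the Berry--Esseen theorem~\cite[Lemma~47]{ppv} twice, under two different changes of measure, to gain $N^{-\rho/2}$ and $N^{-1/2}$ separately. We start from the same union bound, but a single tail estimate yields the whole factor $N^{-(1+\rho)/2}$, no outputs are discarded, and the Berry--Esseen theorem is not needed. Our singular case follows the outline of theirs, with Lemma~\ref{lem:markov} in place of the normal approximation. We do not treat the extension to mismatched decoding in~\cite{smg}, or the exact asymptotics that Honda~\cite{honda} obtained from local limit theorems. The origins of the remaining ideas are given in Remark~\ref{rem:credit}.

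\section{Notation, Definitions and Statement of the Result}

\subsection{Notation}

Logarithms are natural, and vectors of length $N$ are set in boldface. We write $W$ for a DMC with finite input alphabet $\mathcal{X}$ and finite output alphabet $\mathcal{Y}$, $C$ for its capacity, $Q$ for a distribution on $\mathcal{X}$, and $\mathrm{I}(Q;W)$ for the mutual information. We put $W(\by|\bx):=\prod_{n=1}^N W(y_n|x_n)$. The random variable $X$ has law $Q$, and $\bX$ has i.i.d.\ components with law $Q$. All random variables in the paper take finitely many values, and a \emph{value} always means one taken with positive probability.

\subsection{Definitions}

For $\rho\ge 0$ and $R\ge 0$, let
\begin{align}
\Eo(\rho,Q)&:=-\log\sum_{y\in\mathcal{Y}}\Big(\E\big[W(y|X)^{1/(1+\rho)}\big]\Big)^{1+\rho},\label{eq:Eo}\\
\Er(R,Q)&:=\max_{0\le\rho\le1}\{\Eo(\rho,Q)-\rho R\},\label{eq:Er}
\end{align}
and $\Er(R):=\max_Q\Er(R,Q)$. A prime on $\Eo$ denotes the derivative in $\rho$. We use the textbook facts that $\Eo(\cdot,Q)$ is concave and that $\Eo'(0,Q)=\mathrm{I}(Q;W)$~\cite[Theorem~5.6.3]{gallager}. Set $\Rcr(Q):=\Eo'(1,Q)$. The critical rate $\Rcr$ of the channel is the smallest rate above which $\Er(R)$ coincides with $\Esp(R):=\sup_{Q,\,\rho\ge0}\{\Eo(\rho,Q)-\rho R\}$.

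An $(N,R)$ code has blocklength $N$ and $\lceil e^{NR}\rceil$ codewords. Let $P_{N,M}$ be the ensemble average error probability of $M$ independent codewords, each distributed as $\bX$, under maximum likelihood decoding with ties counted as errors. Set $\bar{\mathrm{P}}_{\mathrm{e}}(Q,N,R):=P_{N,\lceil e^{NR}\rceil}$.

\begin{definition}[Singularity~\cite{aw}]
The pair $(Q,W)$ is \emph{singular} if $W(y|x)=W(y|z)$ whenever $Q(x)W(y|x)Q(z)W(y|z)>0$, and \emph{nonsingular} otherwise. The channel is \emph{singular at rate $R$} if $(Q,W)$ is singular for every $Q$ attaining $\Er(R)$, and \emph{nonsingular at rate $R$} otherwise. $\lozenge$
\end{definition}

Thus $(Q,W)$ is nonsingular exactly when, for some $y$, the random variable $W(y|X)$ has two distinct positive values.

\subsection{Results}

\begin{theorem}[Altu\u{g} and Wagner~\cite{aw}]\label{thm:main}
Suppose that $\Rcr(Q)<R<\mathrm{I}(Q;W)$, and let $\rho_R^*(Q):=-\frac{\partial}{\partial r}\Er(r,Q)\big|_{r=R}$. There is a constant $K$, depending only on $W$, $Q$ and $R$, for which the following hold for all $N\ge1$.
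\begin{itemize}
\item[(i)] If $(Q,W)$ is singular, then
\begin{equation}
\bar{\mathrm{P}}_{\mathrm{e}}(Q,N,R)\le \frac{K}{\sqrt N}\,e^{-N\Er(R,Q)}.
\end{equation}
\item[(ii)] If $(Q,W)$ is nonsingular, then
\begin{equation}
\bar{\mathrm{P}}_{\mathrm{e}}(Q,N,R)\le \frac{K}{N^{(1+\rho_R^*(Q))/2}}\,e^{-N\Er(R,Q)}.
\end{equation}
\end{itemize}
In each case, the same bound holds for the maximal error probability of some $(N,R)$ code. $\blacklozenge$
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

Optimizing over $Q$ gives the form of the result that depends on the channel alone.

\begin{corollary}[\cite{aw}]
Let $\Rcr<R<C$.
\begin{itemize}
\item[(i)] If $W$ is singular at rate $R$, there are $(N,R)$ codes with maximal error probability $O(N^{-1/2})\,e^{-N\Er(R)}$.
\item[(ii)] If $W$ is nonsingular at rate $R$, let $\bar\rho_R^*$ be the supremum of $\rho_R^*(Q)$ over the $Q$ that attain $\Er(R)$ and make $(Q,W)$ nonsingular. For each $\epsilon>0$, there are $(N,R)$ codes with maximal error probability $O(N^{-(1+\bar\rho_R^*-\epsilon)/2})\,e^{-N\Er(R)}$. $\blacklozenge$
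\end{itemize}
\end{corollary}
\begin{IEEEproof}
It suffices to show that Theorem~\ref{thm:main} applies to every $Q$ attaining $\Er(R)$. Since $R<C$, we have $\Er(R,Q)>0$, and concavity of $\Eo(\cdot,Q)$ gives $R<\mathrm{I}(Q;W)$. If $R\le\Rcr(Q)$, then every $r\in(\Rcr,R)$ satisfies
\[
\Er(r)\le \Er(R)+R-r=\Eo(1,Q)-r<\Esp(r),
\]
where the last step uses $\Eo'(1,Q)>r$. This contradicts $r>\Rcr$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

We first record the standard interpretation of the slope.

\begin{lemma}\label{lem:slope}
If $\Rcr(Q)<R<\mathrm{I}(Q;W)$, then $\rho_R^*(Q)$ exists, lies in $(0,1)$, and attains the maximum in~\eqref{eq:Er}. $\blacklozenge$
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:slope}.
\end{IEEEproof}

Fix $\rho:=\rho_R^*(Q)$. We shall find a constant $K_0$ such that, for all $N$ and $M$,
\begin{equation}\label{eq:goal}
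P_{N,M}\le K_0\,N^{-\gamma}M^\rho e^{-N\Eo(\rho,Q)},
\end{equation}
where $\gamma=1/2$ in item (i) and $\gamma=(1+\rho)/2$ in item (ii). This gives the theorem with $K=8K_0$. Indeed, if $M\le2\lceil e^{NR}\rceil\le4e^{NR}$, then $M^\rho e^{-N\Eo(\rho,Q)}\le4e^{-N\Er(R,Q)}$ by Lemma~\ref{lem:slope}. Taking $M=\lceil e^{NR}\rceil$ bounds the ensemble average. For the maximal error probability, take $M=2\lceil e^{NR}\rceil$, choose a code whose average error probability is at most $P_{N,M}$, and keep the better half of its codewords. Each of these has error probability at most $2P_{N,M}$.

For an output sequence $\by$, define
\[
V_\by:=W(\by|\bX),\qquad F_\by(t):=\Pr\{V_\by\ge t\}.
\]
If $\bx$ is sent and $\by$ is received, each competing codeword causes an error with probability $F_\by(W(\by|\bx))$. The union bound, truncated at one, gives
\begin{equation}\label{eq:rcu}
P_{N,M}\le\sum_{\by}\E\big[V_\by\min\{1,MF_\by(V_\by)\}\big].
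\end{equation}
This is the random coding union bound~\cite[Theorem~16]{ppv}, with $M$ in place of $M-1$. The next lemma bounds each summand in terms of a tail estimate, and the one after it supplies the estimate.

\begin{lemma}\label{lem:weak}
Let $V\ge0$ be a random variable, $F(t):=\Pr\{V\ge t\}$, $0<\rho<1$ and $M>0$. If $F(t)\le A\,t^{-1/(1+\rho)}$ for all $t>0$, then
\[
\E\big[V\min\{1,MF(V)\}\big]\le\frac{M^\rho A^{1+\rho}}{\rho(1-\rho)}.\qquad\blacklozenge
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:weak}.
\end{IEEEproof}

\begin{lemma}\label{lem:markov}
Let $U\ge0$ be a random variable with at least two distinct positive values. There is a constant $c$, depending only on the law of $U$, with the following property. If $T$ is a product of independent nonnegative random variables, $k\ge0$ of which have the law of $U$, then for all $t>0$,
\[
\Pr\{T\ge t\}\le\frac{c}{\sqrt{k+1}}\cdot\frac{\E[T]}{t}.\qquad\blacklozenge
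\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:markov}.
\end{IEEEproof}

\begin{remark}\label{rem:credit}
\begin{itemize}
\item[(i)] Markov's inequality allows $A=\E[V^{1/(1+\rho)}]$ in Lemma~\ref{lem:weak}. With this choice, \eqref{eq:rcu} becomes Gallager's bound, up to a constant. For a nonsingular pair, Lemma~\ref{lem:markov} typically reduces $A$ by a factor of order $N^{-1/2}$, which explains the pre-factor $(N^{-1/2})^{1+\rho}$. For a singular pair, $V_\by$ has at most one positive value and $A$ cannot be reduced. The gain then comes from the fluctuations of the output.

\item[(ii)] The least admissible $A^{1+\rho}$ is the weak $L^{1/(1+\rho)}$ quasi-norm of $V$, and Lemma~\ref{lem:weak} is proved by the decreasing rearrangement customary for such norms~\cite[Section~1.4]{grafakos}. Equivalently, it uses the probability integral transform of the pairwise error probability, on which Elkayam and Feder~\cite{ef} base their treatment of one-shot coding. We are not aware of an earlier use of this quasi-norm to obtain the pre-factor.

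\item[(iii)] Estimates like Lemma~\ref{lem:markov} are classical, and are usually derived by exponential tilting and normal approximation~\cite{br},~\cite[Lemma~47]{ppv}. Our proof keeps the tilting. In place of normal approximation, it adapts the well-known argument that a monotone Boolean function of $n$ variables has total influence at most $\sqrt n$~\cite[Chapter~2]{odonnell}. $\Diamond$
\end{itemize}
\end{remark}

\subsection{Proof of item (i) of Theorem~\ref{thm:main}}

Let $Y$ and $\bY$ be the channel outputs for the inputs $X$ and $\bX$. Put $q(y):=\Pr\{W(y|X)>0\}$ and $q(\by):=\prod_n q(y_n)$. By singularity, for each $y$ there is $\delta_y>0$ such that $W(y|X)\in\{0,\delta_y\}$ almost surely. Hence $\Pr\{Y=y\}=\delta_yq(y)$, and \eqref{eq:Eo} becomes
\begin{equation}\label{eq:singular-Eo}
e^{-\Eo(\lambda,Q)}=\sum_y\delta_y\,q(y)^{1+\lambda}=\E\big[q(Y)^\lambda\big],\qquad\lambda\ge0.
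\end{equation}
The positive random variable $q(Y)$ is not constant, since otherwise $\Eo(\cdot,Q)$ would be linear and $\Rcr(Q)$ would equal $\mathrm{I}(Q;W)$. So Lemma~\ref{lem:markov} applies with $U=q(Y)^\rho$, $T=q(\bY)^\rho$ and $k=N$. By~\eqref{eq:singular-Eo}, $\E[T]=e^{-N\Eo(\rho,Q)}$.

We have $F_\by(t)\le q(\by)$ for $t>0$, and $\E[V_\by]=\Pr\{\bY=\by\}$. Therefore \eqref{eq:rcu} and Lemma~\ref{lem:markov} give
\begin{align*}
P_{N,M}&\le\E\big[\min\{1,Mq(\bY)\}\big]
=\int_0^1\Pr\{T\ge(u/M)^\rho\}\,du\\
&\le\frac{c\,M^\rho e^{-N\Eo(\rho,Q)}}{\sqrt{N+1}}\int_0^1u^{-\rho}\,du.
\end{align*}
This proves \eqref{eq:goal} with $\gamma=1/2$ and $K_0=c/(1-\rho)$.

\subsection{Proof of item (ii) of Theorem~\ref{thm:main}}

Put $s:=1/(1+\rho)$ and $h(y):=\E[W(y|X)^s]$. By nonsingularity, there is a letter $y_0$ such that $U:=W(y_0|X)^s$ has two distinct positive values. Let $k(\by)$ be the number of occurrences of $y_0$ in $\by$. For fixed $\by$, the product $V_\by^s=\prod_nW(y_n|X_n)^s$ has independent factors, $k(\by)$ of which have the law of $U$. Lemma~\ref{lem:markov} gives
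\[
F_\by(t)=\Pr\{V_\by^s\ge t^s\}\le\frac{c\prod_nh(y_n)}{\sqrt{k(\by)+1}}\;t^{-s},\qquad t>0.
\]
Applying Lemma~\ref{lem:weak} to each summand of \eqref{eq:rcu}, we obtain, with $\gamma=(1+\rho)/2$,
\begin{equation}\label{eq:sum}
P_{N,M}\le\frac{c^{1+\rho}M^\rho}{\rho(1-\rho)}\sum_\by\frac{\prod_nh(y_n)^{1+\rho}}{(k(\by)+1)^{\gamma}}.
\end{equation}

By \eqref{eq:Eo}, the numbers $h(y)^{1+\rho}e^{\Eo(\rho,Q)}$ form a probability distribution on $\mathcal{Y}$. Let $\theta>0$ be its mass at $y_0$. The sum in \eqref{eq:sum} equals $e^{-N\Eo(\rho,Q)}\,\E[(B+1)^{-\gamma}]$, where $B$ is binomial with parameters $N$ and $\theta$. Moreover,
\[
\E\Big[\frac1{B+1}\Big]=\int_0^1\E[z^B]\,dz=\int_0^1(1-\theta+\theta z)^N\,dz\le\frac1{N\theta}.
\]
Since $\gamma<1$, Jensen's inequality gives $\E[(B+1)^{-\gamma}]\le(N\theta)^{-\gamma}$. This proves \eqref{eq:goal} with $K_0=c^{1+\rho}\theta^{-\gamma}/(\rho(1-\rho))$, and completes the proof of the theorem.

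\appendices

\section{Proof of Lemma~\ref{lem:slope}}\label{app:slope}

The function $\Eo'(\cdot,Q)$ is real-analytic and nonincreasing. Its values at $0$ and $1$ are the distinct numbers $\mathrm{I}(Q;W)$ and $\Rcr(Q)$, so it is strictly decreasing. For $r$ strictly between these numbers, the equation $\Eo'(\rho,Q)=r$ therefore has a unique solution $\rho(r)\in(0,1)$. This solution is continuous in $r$, and it attains $\Er(r,Q)$ by concavity. Using $\rho(R)$ as a candidate at rate $r$, and $\rho(r)$ as a candidate at rate $R$, we find
\[
-\rho(R)(r-R)\le\Er(r,Q)-\Er(R,Q)\le-\rho(r)(r-R).
\]
Letting $r\to R$ shows that $\Er(\cdot,Q)$ has derivative $-\rho(R)$ at $R$.

\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

Let $v_1>v_2>\cdots$ be the positive values of $V$, and put $u_0:=0$ and $u_j:=F(v_j)$. Then $\Pr\{V=v_j\}=u_j-u_{j-1}$, and the hypothesis at $t=v_j$ says that $v_j\le(A/u_j)^{1+\rho}$. The function $g(u):=\min\{u^{-1-\rho},Mu^{-\rho}\}$ is decreasing, so
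\[
\E\big[V\min\{1,MF(V)\}\big]\le A^{1+\rho}\sum_j(u_j-u_{j-1})\,g(u_j)\le A^{1+\rho}\int_0^\infty g(u)\,du.
\]
Splitting the integral at $u=1/M$ shows that it equals $\frac{M^\rho}{1-\rho}+\frac{M^\rho}{\rho}=\frac{M^\rho}{\rho(1-\rho)}$.

\section{Proof of Lemma~\ref{lem:markov}}\label{app:markov}

By conditioning on the other factors, we may assume that $T=U_1\cdots U_k$, where the $U_i$ are independent copies of $U$ and an empty product equals $1$. By scaling, we may assume that $\E[U]=1$, so that $\E[T]=1$ and $p(u):=u\Pr\{U=u\}$ is a probability distribution on the positive values of $U$. Fix two such values $a<b$.

Put $n:=k+1$, and let $\tilde\E$ denote expectation when $U_1,\dots,U_n$ are i.i.d.\ with law $p$. Thus $\tilde\E[\phi(T)]=\E[T\phi(T);\,T>0]$ for every function $\phi$. Define
\[
G:=\min\Big\{1,\frac{at}{U_1\cdots U_n}\Big\},\qquad
\xi_i:=\frac{\mathbf{1}\{U_i=a\}}{p(a)}-\frac{\mathbf{1}\{U_i=b\}}{p(b)}.
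\]
Under $\tilde\E$, the $\xi_i$ are independent, with mean $0$ and variance $\sigma^2:=1/p(a)+1/p(b)$. Since $G$ is symmetric in $U_1,\dots,U_n$ and $0\le G\le1$, the Cauchy--Schwarz inequality gives
\[
\tilde\E[G\xi_n]=\frac1n\,\tilde\E\Big[G\sum_{i=1}^n\xi_i\Big]\le\frac{\sigma}{\sqrt n}.
\]
On the other hand, averaging over $U_n$ first,
\begin{align*}
\tilde\E[G\xi_n]&=\tilde\E\Big[\min\Big\{1,\frac tT\Big\}-\min\Big\{1,\frac{at}{bT}\Big\}\Big]\\
&=\E\big[\min\{T,t\}-\min\{T,at/b\}\big]\ \ge\ (1-a/b)\,t\,\Pr\{T\ge t\}.
\end{align*}
The last step holds because the difference of the minima is nonnegative, and equals $(1-a/b)t$ when $T\ge t$. The two bounds together prove the lemma with $c=\sigma/(1-a/b)$.

\end{document}
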